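\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newenvironment{pf}{\noindent\emph{Proof:}\ }{\hfill$\blacksquare$\medskip}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\f}{{\mathbf f}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Difference conditions for orthogonal affine Lie algebras]{Nonexistence of difference conditions for PBW bases of standard modules of types $B_\ell^{(1)}$ and $D_\ell^{(1)}$}
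\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B67; Secondary 17B69, 05A19, 14B05}

\begin{abstract}
Let $\tilde\g$ be an affine Lie algebra of type $B_\ell^{(1)}$ or $D_\ell^{(1)}$, $\ell\geq6$. Every order on monomials determines, through leading terms of relations, bases of the PBW-graded standard modules $L(k\Lambda_0)$. We prove that for no order are these bases described at all levels by linear difference and initial conditions, even if congruence conditions of Bressoud's type are allowed. The obstruction is a singularity of the PBW degeneration of the affine Grassmannian which comes from matrices with doubled spectrum.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of J.~Lepowsky and R.~Wilson on the Rogers-Ramanujan identities ([LW]), a central problem in the theory of standard modules has been to construct monomial bases described by difference conditions. A.~Meurman and M.~Primc developed a method for this which makes sense for every untwisted affine Lie algebra ([MP]). One orders the Poincar\'e-Birkhoff-Witt monomials, comparing their lengths first, and discards the leading terms of relations. For $A_1^{(1)}$ they showed that the remaining monomials are the solutions of a system of inequalities. Each inequality bounds a sum of neighboring exponents by the level.

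Answers of the same form are known for the subspaces of B.~Feigin and A.~Stoyanovsky ([FS]) and their analogues ([P], [BPT]; see also [BJT]). In particular, G.~Trup\v cevi\'c obtained them for all Feigin-Stoyanovsky's type subspaces for $A_\ell^{(1)}$, at all levels ([T]). For the whole modules $L(k\Lambda_0)$ of type $C_\ell^{(1)}$, such bases were conjectured by Primc and T.~\v Siki\'c ([PS]) and established by Primc and Trup\v cevi\'c ([PT]).

These bases also describe the graded space of the PBW filtration, studied by E.~Feigin ([F]). A related question is whether $L(k\Lambda_0)$ is classically free, that is, whether the annihilating fields give all relations in this graded space. The answer is positive for $C_\ell^{(1)}$ ([LS]), and for $A_\ell^{(1)}$ at level one, where S.~Kanade found a Gr\"obner basis ([K]). It is negative for $E_8^{(1)}$ at level one ([SZ]).

For the orthogonal algebras one might hope that a better order, or longer leading terms, would again lead to difference conditions. In this paper we show that this is impossible.

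Let $\g=\mathfrak{so}(N,\C)$, and fix a basis $\{x_\gamma\}$ of $\g$ consisting of weight vectors. The set of \emph{variables} is
$$\X=\{x_\gamma(-r)\mid r\geq1\}.$$
We identify a monomial with its colored partition $\pi:\X\to\Z_+$. The PBW-graded space of $L(k\Lambda_0)$ is a commutative algebra
$$\gr L(k\Lambda_0)=\C[\X]/I_k.$$
Fix any linear order on monomials which is compatible with multiplication. The \emph{leading term} of a polynomial is its smallest monomial. Let $\B_k$ be the set of monomials which are not leading terms of elements of $I_k$. Then $\B_k$ gives a basis of $L(k\Lambda_0)$.

We allow a wide class of conditions. A submonoid $C$ of a lattice is \emph{seminormal} if $2u,3u\in C$ implies $u\in C$. A \emph{condition} is a pair $(X,C)$, where $X\subset\X$ is finite and $C\subset\Z_+^X\times\Z_+$ is a finitely generated seminormal monoid. A monomial $\pi$ \emph{satisfies it at level} $k$ if $(\pi|_X,k)\in C$. The main example is an inequality
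\begin{equation}\label{ineq}
\sum_{x\in X}c_x\,\pi(x)\leq k
\end{equation}
with arbitrary rational coefficients. Another is \eqref{ineq} together with a congruence $\sum b_x\pi(x)\equiv bk \pmod q$, required when \eqref{ineq} is an equality, as in D.~Bressoud's identities ([B]).

A \emph{system of difference conditions} is a family of conditions $(X_\nu,C_\nu)$ such that every variable lies in finitely many $X_\nu$. We assume no translation invariance, so initial conditions are included. The conditions for $\Lambda=k\Lambda_0$ in [MP], [T] and [PT] are systems of inequalities \eqref{ineq} with coefficients $0$ and $1$.

\begin{tm}\label{main}
Let $\g=\mathfrak{so}(N,\C)$, $N\geq12$. Choose any weight basis of $\g$, any order on monomials compatible with multiplication, and any system of difference conditions. Then for infinitely many $k$ the set $\B_k$ is different from the set of monomials satisfying the system at level $k$.
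\end{tm}

The theorem concerns all relations in $\gr L(k\Lambda_0)$, whatever their origin. It does not decide whether these modules are classically free. It also does not exclude a description at one fixed level, or bases that are not compatible with the PBW filtration, such as semi-infinite or quasi-particle bases. The cases $7\leq N\leq11$ remain open.

The proof is geometric. The dual spaces of $\gr L(k\Lambda_0)$ form the homogeneous coordinate ring of a degenerate affine Grassmannian (cf.\ [FFR]). Difference conditions would degenerate it further to a seminormal toric variety, and this would force its singularities to be Du Bois. We find a chart which retracts onto a finite-dimensional variety built from matrices with doubled spectrum. A count of weights then shows that this variety is not Du Bois.

The passage from monomial bases to toric degenerations goes back to E.~Vinberg and to [FFL]. The count of weights was suggested by the failure of log canonicity for isospectral Hilbert schemes, proved by L.~Scala ([Sca]).

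\section{Standard modules and matrix coefficients}

Write $z=t^{-1}$, so that $x(-r)=x\otimes z^r$. Set $\mathfrak u=\g\otimes z\C[z]$. If $v_k$ is the highest weight vector, then $L(k\Lambda_0)=U(\mathfrak u)v_k$. The $j$-th term $F_j$ of the PBW filtration is spanned by products of at most $j$ elements of $\mathfrak u$ applied to $v_k$.

We realize $\g$ by skew-symmetric matrices acting on $V=\C^N$, and consider the group
$$G=\exp(z\g[[z]])=\{g\in1+zM_N(\C[[z]])\mid gg^T=1\}.$$
In exponential coordinates, $\C[G]$ is the polynomial ring in the variables dual to $\X$. Denote by $\ord F$ the order of vanishing of $F\in\C[G]$ at the identity, and by $\bar F$ its lowest homogeneous part.

Let $\A_k\subset\C[G]$ be the space of functions $g\mapsto\xi(gv_k)$, where $\xi$ runs through the graded dual of $L(k\Lambda_0)$. Since $v_1^{\otimes k}$ generates $L(k\Lambda_0)$ inside $L(\Lambda_0)^{\otimes k}$, the space $\A_k$ is spanned by products of $k$ elements of $\A_1$. Let $\bar\A_k$ be the span of all $\bar F$, $F\in\A_k$. Then $\bar\A_k\bar\A_l\subset\bar\A_{k+l}$.

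\begin{lm}\label{dual}
The set $\B_k$ consists of the exponents of the greatest monomials of nonzero elements of $\bar\A_k$. Moreover, $\B_k+\B_l\subset\B_{k+l}$, and every monomial lies in $\B_k$ for all large $k$.
\end{lm}

\begin{pf}
We have $\xi(e^xv_k)=\sum_j\xi(x^jv_k)/j!$. The lowest term occurs at the least $j$ with $\xi|_{F_j}\neq0$, and it is given by the functional that $\xi$ induces on $F_j/F_{j-1}$. Hence $\bar\A_k=I_k^\perp$.

A monomial cannot be both the smallest one in an element of $I_k$ and the greatest one in an element of $I_k^\perp$, since these elements would pair nontrivially. Counting dimensions in each degree gives the first assertion, and the second follows from it. The last one holds because $\B_1$ contains the empty monomial and all the variables.
\end{pf}

\section{Fermionic construction}

\subsection{Pfaffians}

The module $L(\Lambda_0)$ is the even part of the Fock space $\bigwedge(V[z])$ (cf.\ [Fr]). Here $vz^j$ has degree $j+\frac12$, and $z^{-1}V[z^{-1}]$ acts by annihilation operators. For $g\in G$ set
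\begin{equation}\label{kernel}
K(z,z')=\frac{g(z)g(z')^T-1}{z-z'}=\sum_{i,j\geq0}K_{ij}\,z^iz'^j.
\end{equation}
Since $K_{ji}=-K_{ij}^T$, this is a skew-symmetric tensor on $V[z]$.

The vector $gv_1$ has constant term $1$ and is annihilated by $g\cdot z^{-1}V[z^{-1}]$. This space is spanned by the coefficients of powers of $z'$ in
$$\frac{g(z)g(z')^Tv}{z-z'}=\frac v{z-z'}+K(z,z')v,\qquad v\in V.$$
So $gv_1$ is the exponential of the bivector $K$. Fix a basis of $V$, and hence of $V[z]$. Then $\A_1$ is spanned by the principal Pfaffians $p_I$ of $K$, where $I$ is a finite set of basis vectors of even cardinality.

\subsection{A chart at an extremal vector}

For the rest of the paper we fix
$$a=132,\qquad d=3a=396,\qquad n=2d=6a.$$
The value of $a$ matters only in Proposition \ref{notDB}.

Since $N\geq12$, there are $N\times6$ matrices $\e,\f$ with
$$\e^T\e=\f^T\f=0,\qquad\e^T\f=1,$$
such that $H=\e\f^T-\f\e^T$ lies in the Cartan subalgebra. As a basis of $V$ take the columns $e_1,\dots,e_6$ of $\e$, the columns of $\f$, and a basis of their orthogonal complement. On these three groups of vectors $H$ acts by $1$, $-1$ and $0$.

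The action
\begin{equation}\label{action}
g(z)\mapsto\lambda^{-aH}g(\lambda z)\lambda^{aH},\qquad\lambda\in\C^\times,
\end{equation}
defines a grading $\delta$ on $\C[G]$ in which all monomials are homogeneous. If $Hv=\eta v$, then the element $vz^j\in I$ contributes $j+\frac12-a\eta$ to $\delta(p_I)$. Hence $\delta(p_I)$ has a unique minimum, attained at $I=\{e_iz^j\mid j<a\}$. Denote this Pfaffian by $p$. Set
$$M_{ij}=\f^TK_{ij}\f,\qquad M=(M_{ij})_{0\leq i,j<a},\qquad M'=(M_{i,j+1})_{0\leq i,j<a}.$$
Then $p=\Pf M$. For $g=\exp(\varepsilon\sum_r x_rz^r)$ we have
\begin{equation}\label{hankel}
M_{ij}=\varepsilon\,\f^Tx_{i+j+1}\f+O(\varepsilon^2).
\end{equation}
The matrices $\f^Tx_r\f$ are arbitrary skew-symmetric $6\times6$ matrices. Taking the one with $r=a$ invertible and the others zero, we see that $\ord p=d$.

Define
$$\R=\bigcup_k\A_k\,p^{-k},\qquad\bar\R=\bigcup_k\bar\A_k\,\bar p^{\,-k}.$$
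Then $\bar\R$ is the graded algebra of $\R$ with respect to $\ord$. The algebra $\R$ is generated by the ratios $p_I/p$. Hence $\R$ and $\bar\R$ are nonnegatively graded by $\delta$, with finite-dimensional components and with $\C$ in degree zero.

\section{Matrices with doubled spectrum}

\subsection{The normal bundle}

Let $m$ divide $n$. A pair $(A,b)\in M_n\times M_{n\times m}$ is \emph{cyclic} if the square matrix $(b,Ab,\dots,A^{n/m-1}b)$ is invertible. It determines $m\times m$ matrices $h_j$ by
$$A^{n/m}b+\sum_{j<n/m}A^jb\,h_j=0.$$
We write $h=h(A,b)=t^{n/m}+\sum h_jt^j$. The variety of cyclic pairs is the product of $GL_n$ and the affine space of all such $h$. These block companion slices are a special case of those in [MV].

Let $D\subset M_n$ be the set of matrices for which $\C^n\cong(\C[t]/P)^{\oplus2}$ for some monic polynomial $P$ of degree $d$. Every $A\in D$ belongs to a cyclic pair with $m=2$. Among the cyclic pairs with $m=2$, the condition $A\in D$ means that $h$ is scalar. Hence $D$ is a smooth, irreducible, locally closed subvariety of codimension $3d$. Let $\Nn$ be its normal bundle.

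For any $A\in M_n$ write
$$\det(t-A)=P_A(t)^2-R_A(t),$$
with $P_A$ monic of degree $d$ and $\deg R_A<d$. The coefficients are polynomials in $A$, and $P_A(A)^2=R_A(A)$.

Take $m=2$ and write $h=P(t)+\sum y_jt^j$, with $P$ scalar and the $y_j$ traceless. The $y_j$ are coordinates normal to $D$, and $\det(t-A)=\det h=P^2+O(y^2)$. Therefore
\begin{equation}\label{normal}
R_A=O(y^2),\qquad P_A(A)\,b=-\sum A^jb\,y_j+O(y^2).
\end{equation}
Let $\phi$ be the linear part of $P_A(A)$ along $D$, and $\rho$ the quadratic part of $R_A$. They are functions on $\Nn$. By \eqref{normal}, $\phi$ is injective on every fiber. So $(A,\phi,\rho)$ embeds $\Nn$ as a closed subvariety of $D\times M_n\times\C^d$.

Let $\bar\Nn$ be its closure in $M_n\times M_n\times\C^d$. It has dimension $n^2$, and its points satisfy
\begin{equation}\label{eqs}
\det(t-A)=P_A^2,\qquad P_A(A)=0,\qquad[A,\phi]=0,\qquad\phi^2=\rho(A).
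\end{equation}

\subsection{The boundary}

\begin{lm}\label{count}
Let $Y$ be the variety of triples $(\nu,\phi,\rho)\in M_{2r}\times M_{2r}\times\C[t]/(t^r)$ such that
$$\nu^r=0,\qquad[\nu,\phi]=0,\qquad\phi^2=\rho(\nu).$$
Let $Y'\subset Y$ be the locus where $\nu$ has at least three Jordan blocks. Then $\dim Y\leq4r^2-1$ and $\dim Y'\leq4r^2-3$.
\end{lm}

\begin{pf}
We treat three loci in turn.

(i) $\rho(0)\neq0$. Then $\phi=\sqrt\rho(\nu)\,\theta$, where $\theta$ is an involution commuting with $\nu$. The pairs $(\nu,\theta)$ form finitely many conjugacy classes. The centralizer of a nilpotent $q\times q$ matrix has dimension at least $q$, and at least $q+2$ if there is more than one block. Apply this on the two eigenspaces of $\theta$, and add $r$ parameters for $\rho$. We get dimension at most $4r^2-r$ in $Y$, and at most $4r^2-r-2$ in $Y'$.

(ii) $\rho=0$. We show that the same two bounds hold. Here $\phi^2=0$. Let $s\leq r$ be the rank of $\phi$. The centralizer of $\phi$ has reductive part $\mathfrak{gl}_s\times\mathfrak{gl}_{2r-2s}$, so its nilpotent elements form an irreducible subvariety of codimension $2r-s$. The commuting pairs with $\nu$ nilpotent therefore form a variety of dimension $4r^2-2r+s$. This gives the bound for $Y$, and the bound for $Y'$ when $s\leq r-2$.

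If $s=r-1$, then $Y'$ has codimension at least one in this variety, because the variety contains the pair $(\nu,\nu^{r+1})$ with $\nu$ a single block. If $s=r$, then $\nu$ induces the same endomorphism $\nu_0$ on the kernel and the cokernel of $\phi$. When $\nu_0$ is a single block, $\dim\ker\nu\leq2$. The remaining nilpotent $\nu_0$ have codimension at least two.

(iii) $\rho(0)=0$. For fixed $\nu$ the pairs $(\phi,\rho)$ form a cone under $(\phi,\rho)\mapsto(\lambda\phi,\lambda^2\rho)$. Imposing the $r-1$ equations $\rho=0$ lowers its dimension by at most $r-1$. There are finitely many conjugacy classes of $\nu$, so (ii) gives the bounds $4r^2-1$ and $4r^2-3$.
\end{pf}

\begin{prop}\label{codim}
The complement of $\Nn$ in $\bar\Nn$ has codimension at least two.
\end{prop}

\begin{pf}
Stratify the complement by the multiplicities $r_1,\dots,r_s$ of the roots of $P_A$. The roots depend on $s$ parameters, and the generalized eigenspaces of $A$ on $n^2-\sum4r_i^2$ parameters. By \eqref{eqs} and the Chinese remainder theorem, the remaining data are a point of $Y$ for each root, with $r=r_i$. Since $A\notin D$, at least one of these points lies in $Y'$. By Lemma \ref{count}, the stratum has dimension at most $n^2-2$.
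\end{pf}

\subsection{The algebra $\T$}\label{algT}

Now take $m=6$. Let $S$ be the affine space of all $h=t^a+\sum_{j<a}h_jt^j$, and let $D_S\subset S$ be given by the condition $A\in D$. It is nonempty: take $h=\mathrm{diag}(q_1,q_1,q_2,q_2,q_3,q_3)$ with general polynomials $q_i$.

Since $GL_n\times S$ is open in $M_n\times M_{n\times6}$, the preceding statements carry over to $S$. Namely, $D_S$ is smooth and irreducible of codimension $3d$, and its closure is given by $A\in\bar D$. Its normal bundle $\Nn_S$ is open in an affine variety $\bar\Nn_S$, with complement of codimension at least two.

Let $\T$ be the graded algebra of $\C[S]$ with respect to the order of vanishing along $D_S$. We denote this order also by $\ord$. Then
$$\C[\bar\Nn_S]\subset\T\subset\C[\Nn_S].$$
By Proposition \ref{codim}, the last algebra is the normalization of the first. Hence $\T$ is finitely generated, and $\Spec\T$ contains $\Nn_S$ with complement of codimension at least two.

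Scaling $A$ gives a grading $\delta$ on $\C[S]$ and on $\T$. Write
$$\phi b=\sum_{j<a}A^jb\,\phi_j,\qquad\rho=\sum_{i<d}\rho_it^i.$$
Since $\phi$ commutes with $A$, the algebra $\C[\bar\Nn_S]$ is generated by the $\rho_i$ and the entries of the $6\times6$ matrices $h_j$ and $\phi_j$. The canonical bundle of $\Nn_S$ is the pullback of that of $S$. So the constant volume form of $S$ induces a nowhere vanishing top form $\Omega$ on $\Nn_S$. The degrees are
\begin{equation}\label{table}
\begin{array}{c|cccc}
&h_j&\phi_j&\rho_i&\Omega\\ \hline
\delta&a-j&d-j&2d-i&36\binom{a+1}2\\
\ord&0&1&2&3d
\end{array}
\end{equation}

\section{Singularities}

\subsection{Du Bois singularities}

A reduced complex scheme $Z$ of finite type is \emph{Du Bois} if the natural map $\mathcal O_Z\to\underline\Omega^0_Z$ to its Du Bois complex is a quasi-isomorphism (cf.\ [KS]). We use the same word for finitely generated algebras. We need four facts.

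\begin{itemize}
\item[(D1)] If $C$ is a finitely generated seminormal monoid with no nonzero invertible elements, then $\C[C]$ is Du Bois. Indeed, its reductions modulo almost all primes are $F$-injective ([BLR, Proposition 6.2]), and this implies the Du Bois property ([Sch]).
\item[(D2)] Let $Q$ be a finitely generated positively graded algebra, and $y$ a homogeneous non-zero-divisor of positive degree. If $Q/(y)$ is Du Bois, then so is $Q$. By the main theorem of [KS] this holds near the divisor $y=0$, and the grading extends it to all of $\Spec Q$.
\item[(D3)] A retract of a Du Bois algebra is Du Bois. This follows from the functoriality of $\mathcal O_Z\to\underline\Omega^0_Z$.
\item[(D4)] Let $Z$ be an irreducible Du Bois variety. Suppose that a smooth open subset, with complement $\Sigma$ of codimension at least two, carries a nowhere vanishing top form. Then the normalization of $Z$ is log canonical.
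\end{itemize}

We recall the argument for (D4) (cf.\ [KSS]), since $Z$ is not assumed to be normal. Let $f:\tilde Z\to Z$ be a resolution which is an isomorphism outside $\Sigma$, and such that $E=f^{-1}(\Sigma)_{\rm red}$ is a simple normal crossing divisor. There is an exact triangle
$$Rf_*\mathcal O_{\tilde Z}(-E)\to\underline\Omega^0_Z\to\underline\Omega^0_\Sigma\xrightarrow{+1}.$$
The Grothendieck dual of $\underline\Omega^0_\Sigma$ has cohomology only in degrees $\geq-\dim\Sigma$. Dualizing, we get $\omega_Z\cong f_*\omega_{\tilde Z}(E)$. The sheaf $\omega_Z$ satisfies Serre's condition $S_2$, so the given form is a section of it. Thus the form has at most simple poles along $E$. It generates the canonical sheaf of the normalization, which is therefore log canonical.

\subsection{A count of weights}

\begin{lm}\label{weights}
Let $Z$ be a normal affine log canonical variety with a $\C^\times$-action, and let $\wt$ be the corresponding grading. Suppose that $\omega_Z$ is generated by a homogeneous form $\Omega$. Suppose that $\C[Z]$ is integral over $\C[g_1,\dots,g_s]$, where the $g_i$ are homogeneous and have a common zero. Then
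$$\wt\Omega\geq\sum_{\wt g_i<0}\wt g_i.$$
\end{lm}

\begin{pf}
We may discard the $g_i$ which are zero. Let $g_1,\dots,g_r$ be the ones of negative weight, $\wt g_i=-w_i$, and assume first that $r>0$. Choose a common multiple $L$ of the $w_i$ and set
$$\mathfrak a=(g_1^{L/w_1},\dots,g_r^{L/w_r}),\qquad c=(w_1+\dots+w_r)/L.$$
The summation formula of S.~Takagi, S.-Y.~Jow and E.~Miller ([JM, Corollary 2]) states that multiplier ideals on a normal $\mathbb Q$-Gorenstein variety satisfy
$$\J((\mathfrak a_1+\dots+\mathfrak a_r)^c)=\sum_{c_1+\dots+c_r=c}\J(\mathfrak a_1^{c_1}\cdots\mathfrak a_r^{c_r}).$$
In our case every summand has some $c_i\geq w_i/L$, and so it lies in $g_i\J(\mathcal O_Z)$. By Nakayama's lemma at the common zero, there is $F\in\J(\mathcal O_Z)\setminus\J(\mathfrak a^c)$. Hence there is a prime divisor $E$ over $Z$, with log discrepancy $\alpha$ and with $\beta=\ord_E\mathfrak a$, such that
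$$0<\alpha+\ord_EF\leq c\beta.$$
In particular $\beta>0$ and $\alpha\leq c\beta$.

Let $\tau$ be the coordinate on $\C$. On $Z\times\C$, take the monomial valuation $v$ with weight $L$ along $E$ and weight $\beta$ along $\tau=0$. Then $v(\tau^{\wt g_i}g_i)\geq0$ for all $i$. Transport $v$ by the birational map $(x,\tau)\mapsto(\tau\cdot x,\tau)$. The resulting divisorial valuation is nonnegative on $\tau$ and on all $g_i$, so it has a center on $Z\times\C$.

The form $\Omega\wedge d\tau/\tau$ pulls back to $\tau^{\wt\Omega}\,\Omega\wedge d\tau/\tau$. So the log discrepancy of the new valuation for the pair $(Z\times\C,Z\times0)$ is $L\alpha+\beta\wt\Omega$. This pair is log canonical, and therefore
$$0\leq L\alpha+\beta\wt\Omega\leq\beta\,(w_1+\dots+w_r+\wt\Omega).$$
If $r=0$, use $v=\ord_\tau$ in the same way.
\end{pf}

\begin{prop}\label{notDB}
The normalization of $\Spec\T$ is not log canonical, and $\T$ is not Du Bois.
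\end{prop}

\begin{pf}
Use the grading $\wt=\delta-286\ord$ and the generators in \eqref{table}. They have positive $\delta$-degrees, so they have a common zero. The entries of $h_j$ have positive weight, while
$$\wt\phi_j=110-j\quad(0\leq j\leq131),\qquad\wt\rho_i=220-i\quad(0\leq i\leq395).$$
The sum of the negative weights is
$$-36(1+\dots+21)-(1+\dots+175)=-8316-15400=-23716.$$
On the other hand,
$$\wt\Omega=36\cdot8778-286\cdot1188=-23760.$$
Lemma \ref{weights} gives the first assertion, and (D4) gives the second.
\end{pf}

\section{The retraction}

We now find $\T$ inside the chart $\bar\R$.

\begin{tm}\label{retract}
There are algebra homomorphisms $\bar\iota:\T\to\bar\R$ and $\bar\sigma:\bar\R\to\T$ which preserve $\delta$ and satisfy $\bar\sigma\bar\iota=\mathrm{id}$.
\end{tm}

It is enough to construct $\delta$-homogeneous homomorphisms
$$\iota:\C[S]\to\R,\qquad\sigma:\R\to\C[S],\qquad\sigma\iota=\mathrm{id},$$
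neither of which decreases $\ord$. The theorem then follows by passing to the graded algebras.

\subsection{The map $\iota$}

If $p(g)\neq0$, then $M^{-1}M'$ is a block companion matrix. It defines a point $h(g)\in S$, determined by the equations
$$M_{ia}+\sum_{j<a}M_{ij}h_j=0,\qquad0\leq i<a.$$
By Cramer's rule for Pfaffians, the entries of $h_j(g)$ have the form $\pm p_I/p$. They have $\delta$-degree $a-j$. Let $\iota$ be the pullback by $g\mapsto h(g)$.

Take $g=\exp(\varepsilon x)$ with $x$ general. By \eqref{hankel}, the matrices $M/\varepsilon$ and $M'/\varepsilon$ have skew-symmetric limits $M_1$ and $M_1'$, and $M_1$ is invertible. For a general pair of skew-symmetric matrices $U,U'$, the polynomial $\Pf(tU-U')$ has $d$ distinct roots. Each of them is an eigenvalue of $U^{-1}U'$ with a two-dimensional eigenspace, so $U^{-1}U'\in D$. It follows that $M_1^{-1}M_1'\in\bar D$.

Thus $h(\exp\varepsilon x)$ is regular at $\varepsilon=0$, with value in the closure of $D_S$. A polynomial of order $r$ along $D_S$ has multiplicity at least $r$ at every point of this closure. Its pullback is therefore $O(\varepsilon^r)$, and $\iota$ does not decrease $\ord$.

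\subsection{Rational loops}

To go back from $S$ to $G$ we use the realization of rational matrix functions from linear systems theory. A \emph{datum} is a quadruple $(A,b,\omega,c)$, where $(A,b)$ is a cyclic pair with $m=6$, $\omega\in M_n$ is invertible and skew-symmetric, $c\in M_{n\times6}$, and
\begin{equation}\label{lyap}
\omega A^T-A\omega=bc^T+cb^T.
\end{equation}
Set $B=b\,\e^T+c\,\f^T$. Then $B\f=b$, and $BB^T$ is the right side of \eqref{lyap}. Define
$$g(z)=1+zB^T(1-zA^T)^{-1}\omega^{-1}B.$$
By \eqref{lyap},
$$z\omega^{-1}(1-z'A)-z'(1-zA^T)\omega^{-1}-zz'\omega^{-1}BB^T\omega^{-1}=(z-z')\omega^{-1}.$$
Multiply by $B^T(1-zA^T)^{-1}$ on the left and by $(1-z'A)^{-1}B$ on the right. This gives
$$g(z)g(z')^T-1=(z-z')\,B^T(1-zA^T)^{-1}\omega^{-1}(1-z'A)^{-1}B.$$
Hence $g\in G$ and
\begin{equation}\label{Kij}
K_{ij}=(A^iB)^T\omega^{-1}A^jB.
\end{equation}

A change of basis in $\C^n$ does not change $g$, so we may assume that $(b,Ab,\dots,A^{a-1}b)$ is the identity matrix. Then $M=\omega^{-1}$ and $M'=\omega^{-1}A$, so that
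\begin{equation}\label{section}
h(g)=h(A,b).
\end{equation}
By \eqref{Kij}, $p_I=\Pf(B_I^T\omega^{-1}B_I)$, where the entries of $B_I$ are polynomials in $h$ and $c$. Therefore
\begin{equation}\label{poly}
\frac{p_I}p=\pm\Pf\begin{pmatrix}\omega&B_I\\-B_I^T&0\end{pmatrix}
\end{equation}
is a polynomial in $h$, $\omega$ and $c$.

\subsection{The map $\sigma$}

We first produce enough data. Let $(A,b)$ be a cyclic pair such that $A\in D$ has $d$ distinct eigenvalues, with eigenspaces $E_1,\dots,E_d$. In a basis of eigenvectors choose an invertible skew-symmetric $\omega=\bigoplus\omega_i$, so that $\omega A^T=A\omega$. For arbitrary $c$ set
$$A_\varepsilon=A-\tfrac\varepsilon2(bc^T+cb^T)\omega^{-1}.$$
Then
\begin{equation}\label{arc}
(A_\varepsilon,\ b,\ s\omega/\varepsilon,\ sc)
\end{equation}
is a datum for all $s\neq0$ and all small $\varepsilon\neq0$.

The normal space to $D$ at $A$ is $\bigoplus\mathfrak{sl}(E_i)$. Let $b_i,c_i$ be the $2\times6$ blocks of $b,c$. The normal component of the arc $A_\varepsilon$ is
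$$-\tfrac12\bigoplus_i\,(b_ic_i^T+c_ib_i^T)\,\omega_i^{-1}.$$
Each $b_i$ has rank two, because $(A,b)$ is cyclic. So every normal vector occurs. Consequently, a nonzero polynomial of order $r$ along $D_S$ has order exactly $r$ on a general arc $h(A_\varepsilon,b)$. In particular, the points $h(A,b)$ coming from data are dense in $S$.

Let $F\in\R$. By \eqref{poly}, the value of $F$ on the loop of the datum $(A,b,s\omega,sc)$ is a polynomial in $s$. Its constant term is a polynomial in $h(A,b)$, which we denote by $\sigma(F)$. By density it is well defined, and $\sigma$ is a homomorphism. By \eqref{section}, $\sigma\iota=\mathrm{id}$. The map $\sigma$ preserves $\delta$, because the substitution
$$(A,b,\omega,c)\mapsto(\lambda A,\lambda^{-a}b,\lambda^{-1}\omega,\lambda^ac)$$
acts on $g$ by \eqref{action} and multiplies $h_j$ by $\lambda^{a-j}$.

Finally, the loop of the datum \eqref{arc} satisfies $g=1+O(\varepsilon)$, and $p(g)$ has order exactly $d=\ord p$ in $\varepsilon$. Hence $F(g)=O(\varepsilon^{\ord F})$ for every $s\neq0$. The same estimate then holds for the constant term in $s$, which is $\sigma(F)(h(A_\varepsilon,b))$. Taking a general arc, we get $\ord\sigma(F)\geq\ord F$. This proves Theorem \ref{retract}.

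\section{Proof of Theorem \ref{main}}

Suppose that a system of difference conditions $(X_\nu,C_\nu)$ describes $\B_k$ for all large $k$. We will show that $\T$ is Du Bois, contrary to Proposition \ref{notDB}.

\subsection{Difference conditions on the chart}

Extend the order to Laurent monomials. Let $\pi_0$ be the exponent of the greatest monomial of $\bar p$. By Lemma \ref{dual}, the exponents of the greatest monomials of nonzero elements of $\bar\R$ form the monoid
$$\Gamma=\bigcup_k\,(\B_k-k\pi_0).$$
The union is increasing, and $\delta$ is positive on $\Gamma\setminus\{0\}$.

\begin{lm}\label{product}
There are a finite set $\X_0\subset\X$ and a finitely generated seminormal monoid $\Gamma_0\subset\Z^{\X_0}$ such that
$$\Gamma=\Gamma_0\oplus\bigoplus_{x\notin\X_0}\Z_+.$$
\end{lm}

\begin{pf}
All large multiples of $(\pi_0|_{X_\nu},1)$ lie in $C_\nu$. By seminormality and descending induction, this element itself lies in $C_\nu$.

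Let $C_\nu'$ be the image of $C_\nu$ under $(\pi,k)\mapsto\pi-k\pi_0|_{X_\nu}$. Then $u\in C'_\nu$ if and only if $(u+k\pi_0|_{X_\nu},k)\in C_\nu$ for all large $k$. Hence $C_\nu'$ is finitely generated and seminormal.

A finitely supported function $u:\X\to\Z$ is nonzero on only finitely many $X_\nu$. So $u\in\Gamma$ if and only if $u\geq0$ outside the support of $\pi_0$ and $u|_{X_\nu}\in C'_\nu$ for all $\nu$.

If $X_\nu$ does not meet the support of $\pi_0$, then $C_\nu'=\Z_+^{X_\nu}$, by the last assertion of Lemma \ref{dual}. Only finitely many conditions remain. Let $\X_0$ be the union of their sets $X_\nu$ and the support of $\pi_0$. We get the stated decomposition, where $\Gamma_0$ is a finite intersection of finitely generated seminormal submonoids of $\Z^{\X_0}$. Such an intersection is again finitely generated and seminormal.
\end{pf}

\subsection{Toric degeneration}

For $x\notin\X_0$ and $u\in\Gamma_0$, choose $\delta$-homogeneous elements $y_x,f_u\in\bar\R$ whose greatest monomials correspond to $x$ and $u$, with coefficient $1$. By Lemma \ref{product}, the products of the $f_u$ with monomials in the $y_x$ form a basis of $\bar\R$. So $\bar\R$ is a free module over the polynomial ring in the $y_x$. The quotient
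$$\R_0=\bar\R/(y_x\mid x\notin\X_0)$$
has basis $\{f_u\}$, and in it
$$f_uf_{u'}=f_{u+u'}+\text{a combination of the }f_{u''},\ u''<u+u'.$$

We apply the usual Gr\"obner degeneration (cf.\ [A]). Choose finitely many generators and binomial relations for $\C[\Gamma_0]$, and lift them to $\R_0$. The lifted relations involve finitely many comparisons in our order, and these are realized by a single integral linear form. After adding a multiple of $\delta$, this form is positive on $\Gamma_0\setminus\{0\}$. Homogenizing the relations with a variable $\tau$, we get a finitely generated positively graded algebra $Q$, flat over $\C[\tau]$, with
$$Q/(\tau)\cong\C[\Gamma_0],\qquad Q[\tau^{-1}]\cong\R_0[\tau,\tau^{-1}].$$
By (D1) and (D2), $Q$ is Du Bois. Hence so is $Q[\tau^{-1}]$, and by (D3) so is $\R_0$.

\subsection{Reduction to finitely many variables}

The algebra $\T$ is Noetherian. So the ideal generated by all $\bar\sigma(y_x)$ is generated by those with $x$ in a finite set $\X_1$. For $x\notin\X_0\cup\X_1$ write
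$$\bar\sigma(y_x)=\sum_{x'\in\X_1}c_{xx'}\,\bar\sigma(y_{x'})$$
with homogeneous $c_{xx'}\in\T$, and set
$$y'_x=y_x-\sum_{x'\in\X_1}\bar\iota(c_{xx'})\,y_{x'}.$$
Then $\bar\sigma(y_x')=0$. For $x\in\X_1$ set $y'_x=y_x$.

The elements $y'_x$ generate the same ideal as the $y_x$, and they have the same $\delta$-degrees. By the graded Nakayama lemma, the products of the $f_u$ with monomials in the $y'_x$ span $\bar\R$. Comparing dimensions in each $\delta$-degree, we see that they form a basis. Therefore
$$\R_1=\bar\R/(y'_x\mid x\notin\X_0\cup\X_1)$$
is a finitely generated positively graded algebra. In it the elements $y_x$, $x\in\X_1$, form a regular sequence with quotient $\R_0$. By repeated use of (D2), $\R_1$ is Du Bois.

The map $\bar\sigma$ factors through $\R_1$, so by Theorem \ref{retract} the algebra $\T$ is a retract of $\R_1$. By (D3), $\T$ is Du Bois. This contradicts Proposition \ref{notDB} and proves Theorem \ref{main}. \hfill$\blacksquare$

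\end{document}
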